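\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BSt}{B\mathcal{S}t}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\cf}{\mathfrak{c}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defin}[lemma]{Definition}

\begin{document}

\title{The stratum of a strongly stable ideal, by dividing twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a strongly stable ideal $J\subseteq k[X_0,\dots,X_n]$, Roggero proved that the homogeneous ideals complementary to the span of the monomials outside $J$ are the closed points of an affine scheme. This scheme is homogeneous for a $\ZZ^{n+1}$-grading and can be defined either by minors or by reducing $S$-polynomials. We give a short, self-contained proof (Theorem \ref{main}). It rests on one division lemma (Lemma \ref{division}), applied first in the polynomial ring and then in the free module on the generators of $J$. The second application gives the Buchberger-like criterion with no further induction (Theorem \ref{twice} and Corollary \ref{criterion}). The argument needs no term ordering, not even an auxiliary one.
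\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a strongly stable ideal of $k[X_0,\dots,X_n]$ and let $\cN(J)$ be the set of monomials outside $J$. The \emph{stratum} $\BSt(J)$ parametrizes the homogeneous ideals whose quotient has basis $\cN(J)$. In \cite{R} its scheme structure is defined by an ideal of minors. The main result there, \cite[Theorem 22]{R}, says that this scheme has the expected closed points, that it is $\ZZ^{n+1}$-homogeneous, and that its ideal is generated by the coefficients of the reduced $S$-polynomials of a generic set of polynomials $f_\alpha$ marked on the generators of $J$.

The marking need not come from a term ordering, so two facts require proof. The first is \emph{division}: a suitably restricted reduction terminates, with a well defined remainder. The second is the \emph{criterion} \cite[Theorem 17]{R}: if the $S$-polynomials have remainder zero, then so does the whole ideal.

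In \cite{R} and in its expanded version \cite{CR}, each fact is proved by induction along an ordering of the products $X^\delta f_\alpha$. The choice of this ordering is delicate. The one in \cite{CR} was corrected in \cite[Section 2]{BCLR}, by means of a lemma that compares lexicographically the multipliers in the Eliahou--Kervaire decomposition \cite{EK}. That lemma also underlies \cite{CMR}, \cite{LR} and \cite{ABRS}, and the orderings involved are axiomatized in \cite{CMR2}. The shortest treatment we know is \cite[Section 1]{LR}. It starts from the comparison lemma and derives division by two extremal arguments \cite[Theorem 1.7]{LR}. It then needs a separate induction to pass from finitely many conditions to the whole ideal (\cite[Theorem 1.10]{LR}; compare \cite[Theorem 2.11]{BCLR}).

We show that \emph{the criterion is a second instance of division}. Division holds in any free module, because a certain graph has no cycles (Lemma \ref{division}), and it asks nothing of the tails except that they lie outside the monomial submodule. The relations obtained by dividing the products $X_if_\alpha$ satisfy this condition by construction. So we may divide by them in turn, and the criterion follows at once (Theorem \ref{twice}). The comparison lemma, the bounds on multipliers and the separate induction all disappear. Since the coefficient ring is arbitrary, the same argument gives the scheme-theoretic statement (Theorem \ref{main}).

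The results are known, and the proof borrows two ideas. The recursion (\ref{rec}) and the observation behind Lemma \ref{division}, that the smallest variable cannot increase along a reduction, come from Cioffi and Roggero \cite[Definition 3.2 and Lemma 3.5]{CR}. For modules, the statement of that lemma is in \cite[Section 3]{ABRS}, with a lexicographic proof. Dividing by relations is the idea of Schreyer's proof of Buchberger's criterion (see \cite[proof of Theorem 1.5]{BS}, and \cite[Section 5]{Se} for involutive syzygies). There one must introduce an induced term ordering and identify the leading terms of the relations. It is also known that the syzygies of a marked basis have a marked basis \cite{ABRS}. What we have not found in the literature is the use of order-free division by these relations, before the marked set is known to be a basis, to prove the criterion itself. No result of the cited papers is assumed below.

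\section{Notation}

Let $K$ be a non-zero commutative ring and $\PS=K[X_0,\dots,X_n]$, with $X_0<\dots<X_n$. We write $\langle Y\rangle$ for the $K$-span of a set $Y$, and $Y_m$ for its elements of degree $m$.

Let $E$ be a graded free $\PS$-module with a finite homogeneous basis $\{e_l\}$, for instance $E=\PS$. Its \emph{monomials} are the elements $u=X^\delta e_l$. We denote by $\min(u)$ the smallest variable dividing $X^\delta$, with $\min(u)=X_n$ if $\delta=0$. For a monomial submodule $M\subseteq E$, let $B_M$ be its minimal set of monomial generators and $\cN(M)$ the set of monomials outside it. We call $M$ \emph{stable} if
\[
u/\min(u)\in M\quad\text{for every monomial } u\in M\setminus B_M .
\]

Throughout, $J\subseteq\PS$ is a \emph{strongly stable} monomial ideal: replacing one variable in a monomial of $J$ by a larger one gives a monomial of $J$. Such an ideal is stable. Indeed, if $u\in J\setminus B_J$, then $u/X_i\in J$ for some $i$, and $u/\min(u)$ arises from $u/X_i$ by at most one such replacement.

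\begin{defin}
An \emph{$M$-set} is a family $G=\{f_b : b\in B_M\}$ of homogeneous elements of $E$ with $b-f_b\in\langle\cN(M)\rangle$. For $M=J$ and $b=X^\alpha$ we write $f_\alpha$ for $f_b$. A $J$-set $G$ is a \emph{$J$-basis} if $\PS=(G)\oplus\langle\cN(J)\rangle$.
\end{defin}

\section{Division by a marked set}

\begin{defin}
Let $M$ be stable and let $G$ be an $M$-set. For each monomial $u\in M$ put
\begin{equation}\label{rec}
g_u=f_u\quad\text{if } u\in B_M,\qquad\quad g_u=\min(u)\cdot g_{u/\min(u)}\quad\text{otherwise},
\end{equation}
and let $V$ be the family of all the $g_u$. A step of \emph{$G^{**}$-reduction} replaces a homogeneous $h\in E$ by $h-cg_u$, where the monomial $u\in M$ has coefficient $c\neq0$ in $h$. A sequence of steps is \emph{complete} if it ends in $\langle\cN(M)\rangle$.
\end{defin}

Unwinding (\ref{rec}) gives $g_u=X^\delta f_b$, where $u=X^\delta b$ and no variable of $X^\delta$ exceeds $\min(b)$; this is the decomposition of \cite{EK}. Conversely, (\ref{rec}) produces every such product, by multiplying $f_b$ by the variables of $X^\delta$ from the largest to the smallest. Thus
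\begin{equation}\label{V}
V=\{X^\delta f_b : b\in B_M,\ \text{no variable of $X^\delta$ exceeds $\min(b)$}\}.
\end{equation}

\begin{remark}\label{same}
For $M=J$ this is the reduction of \cite{R}. There $u$ is rewritten with the \emph{minimal} product $X^\delta f_\alpha$ such that $X^{\delta+\alpha}=u$, meaning the one with $\delta_0$ as large as possible, then $\delta_1$, and so on. If $u\in B_J$, the only product is $f_u$. Otherwise no multiplier $X^\delta$ contains a variable below $x=\min(u)$, and by stability some multiplier contains $x$. So the minimal product for $u$ is $x$ times the one for $u/x$, as in (\ref{rec}).
\end{remark}

\begin{lemma}\label{division}
Let $M\subseteq E$ be stable and let $G$ be an $M$-set. Then:
\begin{itemize}
\item[a)] $V$ and $\cN(M)$ together form a $K$-basis of $E$;
\item[b)] every sequence of $G^{**}$-reductions terminates.
\end{itemize}
\end{lemma}

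\begin{proof}
For monomials $u,v\in M$, draw an arrow $u\to v$ if $v$ appears in $u-g_u$. Arrows preserve the degree, and none starts in $B_M$. We claim that there is no cycle.

Otherwise take a cycle of least degree, and let $x$ be the smallest variable dividing any of its members. Let $u\to v$ be an arrow of the cycle with $x\mid u$. Then $x=\min(u)$ and $u\notin B_M$, so
\[
u-g_u=x\,(u/x-g_{u/x}).
\]
Hence $x\mid v$, so $x=\min(v)$ and $v/x\in M$ by stability. Therefore $u/x\to v/x$. Going around, we divide the whole cycle by $x$ and obtain a cycle of lower degree, a contradiction.

So the monomials of $M_m$ can be numbered $u_1,\dots,u_s$ in such a way that
\[
u_i-g_{u_i}\in\langle \cN(M)_m,\ u_1,\dots,u_{i-1}\rangle .
\]
This unitriangularity proves a). It also shows that each step of reduction in degree $m$ lowers the integer $\sum 2^i$, summed over the $u_i$ that appear. This proves b).
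\end{proof}

For a $J$-set $G$ we thus have $\PS=\langle V\rangle\oplus\langle\cN(J)\rangle$. Let $\rho$ be the $K$-linear projection onto the second summand; we call $\rho(h)$ the \emph{remainder} of $h$. A step of reduction does not change the remainder. Hence every homogeneous $h$ has a complete $G^{**}$-reduction, and all of its complete $G^{**}$-reductions end in $\rho(h)$.

\begin{cor}\label{bases}
A $J$-set $G$ is a $J$-basis if and only if $\rho$ vanishes on $(G)$. The map $G\mapsto(G)$ is a bijection from the $J$-bases to the homogeneous ideals $I$ with $\PS=I\oplus\langle\cN(J)\rangle$.
\end{cor}

\begin{proof}
If an ideal $I$ contains a $J$-set $G$, then $\langle V\rangle\subseteq(G)\subseteq I$. So $I$ is a complement of $\langle\cN(J)\rangle$ if and only if $I=\langle V\rangle$, that is $\rho(I)=0$, and in this case $I=(G)$. Finally, a homogeneous complement $I$ contains exactly one $J$-set, formed by the components in $I$ of the monomials of $B_J$.
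\end{proof}

\section{Recognizing $J$-bases}

In this section $G$ is any $J$-set and $I=(G)$. For $X^\alpha\in B_J$ and $X_i>\min(X^\alpha)$ put
\[
r_{i\alpha}=\rho(X_if_\alpha).
\]
The pair $(i,\alpha)$ will always range over these values.

\begin{theorem}\label{twice}
$I=\langle V\rangle+\sum_{i,\alpha}\PS\,r_{i\alpha}$.
\end{theorem}

\begin{proof}
Let $E$ be free on generators $e_\alpha$ of degree $|\alpha|$, for $X^\alpha\in B_J$, and let $\varphi\colon E\to\PS$ be the $\PS$-linear map $e_\alpha\mapsto f_\alpha$. Let $M\subseteq E$ be the monomial submodule with $B_M=\{X_ie_\alpha : X_i>\min(X^\alpha)\}$. It is stable, because dividing a monomial $X^\delta$ of degree at least $2$ by its smallest variable does not change its largest variable. By (\ref{V}) we have $\varphi(\cN(M))=V$.

Since $X_if_\alpha-r_{i\alpha}$ lies in $\langle V\rangle$, it equals $\varphi(t_{i\alpha})$ for some $t_{i\alpha}\in\langle\cN(M)_{|\alpha|+1}\rangle$. The elements $s_{i\alpha}=X_ie_\alpha-t_{i\alpha}$ then form an $M$-set, and $\varphi(s_{i\alpha})=r_{i\alpha}$. Lemma \ref{division} a), applied to this $M$-set, gives
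\[
E=\langle\cN(M)\rangle+\sum_{i,\alpha}\PS\,s_{i\alpha}.
\]
Now apply $\varphi$.
\end{proof}

The \emph{$S$-polynomials} of $G$ are the differences $X^\eta f_\beta-X^\delta f_\alpha$ with $X^{\eta+\beta}=X^{\delta+\alpha}=\operatorname{lcm}(X^\beta,X^\alpha)$. Let $\Sigma$ be the set of all of them. Let $\Sigma'\subseteq\Sigma$ consist of those whose first product is minimal, that is $X^\eta f_\beta=g_{X^{\eta+\beta}}$ (Remark \ref{same}). For $Y\subseteq\PS$, let $\cf(Y)$ be the ideal of $K$ generated by the coefficients of the remainders $\rho(h)$, $h\in Y$.

\begin{cor}\label{criterion}
$\cf(I)=\cf(\Sigma)=\cf(\Sigma')$, and this ideal is generated by the coefficients of the $r_{i\alpha}$. In particular, $G$ is a $J$-basis if and only if every $S$-polynomial has a $G^{**}$-reduction to $0$.
\end{cor}

\begin{proof}
Let $\mathfrak a\subseteq K$ be the ideal generated by the coefficients of the $r_{i\alpha}$. Theorem \ref{twice} gives $\rho(I)\subseteq\rho(\mathfrak a\PS)\subseteq\mathfrak a\PS$. Hence
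\[
\cf(\Sigma')\subseteq\cf(\Sigma)\subseteq\cf(I)\subseteq\mathfrak a .
\]
Given $(i,\alpha)$, unwind (\ref{rec}) to write $g_{X_iX^\alpha}=X^\eta f_\beta$. Then $\beta\neq\alpha$, since $X_i>\min(X^\alpha)$. So $\operatorname{lcm}(X^\beta,X^\alpha)$ is a proper multiple of $X^\alpha$ dividing $X_iX^\alpha$, and therefore equals $X_iX^\alpha$. Thus $X^\eta f_\beta-X_if_\alpha$ belongs to $\Sigma'$. Its remainder is $-r_{i\alpha}$, so $\mathfrak a\subseteq\cf(\Sigma')$.

For the last assertion, Corollary \ref{bases} says that $G$ is a $J$-basis if and only if $\cf(I)=0$.
\end{proof}

\section{The stratum of $J$ and its equations}

Let $k$ be an algebraically closed field of any characteristic. Take a set $C$ of indeterminates $C_{\alpha\gamma}$, indexed by $X^\alpha\in B_J$ and $X^\gamma\in\cN(J)_{|\alpha|}$. Over $K=k[C]$ consider the generic $J$-set
\[
\mathcal G=\Big\{F_\alpha=X^\alpha-\sum_\gamma C_{\alpha\gamma}X^\gamma : X^\alpha\in B_J\Big\}.
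\]
Let $a_m$ be the number of monomials in $J_m$. Let $A_m$ be the matrix whose rows are the coordinates, in the basis of monomials, of all the products $X^\delta F_\alpha$ of degree $m$. Following \cite{R}, we define three ideals of $k[C]$:
\begin{itemize}
\item $\mathfrak A$ is generated by the minors of order $a_m+1$ of $A_m$, for all $m$;
\item $\mathfrak R$ is generated by the coefficients of the complete $\mathcal G^{**}$-reductions of all the $S$-polynomials, so $\mathfrak R=\cf(\Sigma)$;
\item $\mathfrak R'$ is defined likewise from the $S$-polynomials whose first product is minimal, so $\mathfrak R'=\cf(\Sigma')$.
\end{itemize}

\begin{defin}
The \emph{stratum} of $J$ is $\BSt(J)=\operatorname{Spec}k[C]/\mathfrak A$.
\end{defin}

\begin{theorem}[{\cite[Theorem 22]{R}}]\label{main}
For every strongly stable ideal $J$:
\begin{itemize}
\item[1)] Specializing $\mathcal G$ gives a bijection from the closed points of $\BSt(J)$ to the homogeneous ideals $I\subseteq k[X]$ such that $\cN(J)$ is a $k$-basis of $k[X]/I$. The origin is one of these points and corresponds to $J$.
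\item[2)] $\mathfrak A$ is homogeneous for the $\ZZ^{n+1}$-grading $\lambda(C_{\alpha\gamma})=\alpha-\gamma$.
\item[3)] $\mathfrak A=\mathfrak R=\mathfrak R'$.
\end{itemize}
\end{theorem}

\begin{proof}
3) Invertible row and column operations preserve the ideal of minors of a given order. So we may express the rows of $A_m$ in the basis $V_m\cup\cN(J)_m$ of Lemma \ref{division}. The $a_m$ elements of $V_m$ are themselves rows, and we use them to clear the first $a_m$ columns. The result is
\[
\begin{pmatrix}\mathrm{Id}_{a_m}&0\\ 0&Q_m\end{pmatrix},
\]
where the rows of $Q_m$ are the remainders of the other products $X^\delta F_\alpha$. Every minor of order $a_m+1$ uses a row of the lower block, and every entry of $Q_m$ is such a minor. Hence
\begin{equation}\label{A}
\mathfrak A\ \text{ is generated by the coefficients of all the }\ \rho(X^\delta F_\alpha).
\end{equation}
These products span $(\mathcal G)$ over $k[C]$, so $\mathfrak A=\cf((\mathcal G))$. Corollary \ref{criterion} now gives 3).

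2) Extend $\lambda$ to $k[C][X]$ by $\lambda(X^\delta)=\delta$. Each $X^\delta F_\alpha$ is homogeneous of degree $\delta+\alpha$. So $\langle V\rangle$ and $\langle\cN(J)\rangle$ are $\lambda$-graded, and $\rho$ preserves $\lambda$-degrees. The coefficient of $X^\gamma$ in $\rho(X^\delta F_\alpha)$ is therefore homogeneous of degree $\delta+\alpha-\gamma$, and we conclude by (\ref{A}).

1) The specializations $C\mapsto c$ with values in $k$ correspond bijectively to the $J$-sets $G_c$ in $k[X]$. A specialization sends each $g_u$ of $\mathcal G$ to the $g_u$ of $G_c$, so it commutes with $\rho$. By (\ref{A}), $c$ is a zero of $\mathfrak A$ if and only if $\rho$ vanishes on $(G_c)$. Corollary \ref{bases} gives the bijection. For $c=0$ we get the $J$-basis $B_J$, which generates $J$.
\end{proof}

\begin{remark}
The proof of 1) applies unchanged to specializations with values in any $k$-algebra $K$. So the $K$-points of $\BSt(J)$ are the homogeneous ideals $I$ with $K[X]=I\oplus\langle\cN(J)\rangle$, which recovers the representability shown in \cite{LR}. Note also that we have only used that $J$ is stable.
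\end{remark}

\begin{example}
Let $J=(x^2,xy)\subset k[x,y]$ with $x>y$, and write $F_1=x^2-ay^2$ and $F_2=xy-by^2$. In the proof of Theorem \ref{twice}, the module $M$ is generated by $xe_2$, and the $M$-set has the single element
\[
s=xe_2-ye_1+by\,e_2,\qquad\text{with}\quad\varphi(s)=(a-b^2)\,y^3 .
\]
Division by $s$ removes $x$ from the coefficient of $e_2$ in any element of $E$. Applying $\varphi$, with $K=k[a,b]$, we get
\[
(F_1,F_2)=K[x,y]\,F_1+K[y]\,F_2+K[x,y]\,(a-b^2)\,y^3 .
\]
Thus $\mathfrak A=(a-b^2)$. This generator is, up to sign, the determinant of the $4\times4$ matrix $A_3$. It is homogeneous because $\lambda(a)=2\lambda(b)$.
\end{example}

\end{document}
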